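\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{An Exotic Involution and the Ricci Flow for Pinched Negatively Curved Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The normalized Ricci flow, introduced by Hamilton in \cite{H}, deforms a Riemannian metric $h$ on a closed $n$-manifold according to the equation
$$\frac{\partial}{\partial t}\,h=\frac{2}{n}\,\rho\,h-2\,Ric,$$
where $\rho$ is the mean value of the scalar curvature. Its stationary points are the Einstein metrics. Ye \cite{Y} showed that those of negative sectional curvature attract all nearby metrics, up to isometry and scaling. One might therefore expect convergence whenever the curvature of the initial metric is close enough to $-1$, in terms of $n$ alone. Farrell and Ontaneda \cite{FO1} proved that this fails for every $n>10$.\\

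Their proof is brief, but it starts from a difficult result of \cite{FO2}: a hyperbolic metric can be joined, through pinched metrics, to a metric lifted from a manifold with an exotic $PL$ structure. That result uses the examples of Farrell, Ontaneda and Raghunathan, the Farrell--Jones calculation of stable pseudo-isotopy spaces of hyperbolic manifolds, the comparison of smooth and topological pseudo-isotopies, and Igusa's stability theorem. Other non-trivial families of pinched metrics were later constructed in \cite{FO3}, when $n$ is large or there is an exotic $(n+1)$-sphere. They are detected using Farrell--Jones topological rigidity and Sullivan's stably parallelizable covers.\\

The purpose of this note is to prove the theorem of \cite{FO1}, for all $n>10$, with none of these tools. We change a hyperbolic metric inside a single ball, by an explicit formula, until it has an isometric involution whose fixed set contains an exotic $7$-manifold. Milnor's invariant modulo $7$ then provides the obstruction in all dimensions at once.\\

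The plan of combining a path of metrics, a symmetry and Ye's theorem is that of \cite{FO1}. The interpolation of metrics in a large ball is due to Farrell and Jones \cite{FJ}, and it is applied along an isotopy in \cite[Section 2]{FO3}. What is different here is the use of a fixed set as the obstruction, together with the elementary construction of the involution.\\

{\it Definition.} Following \cite{FO1}, the flow of a negatively curved metric is said to {\it converge smoothly} if it exists for $0\leq t<\infty$ and has a $C^\infty$ limit, as $t\to\infty$, which is an Einstein metric of negative sectional curvature.\\

We use the same three properties of the flow on a closed manifold of dimension at least $3$ as \cite{FO1} does. Spaces of metrics carry the $C^\infty$ topology.\\

(R1) An isometry of the initial metric remains an isometry at all later times \cite{H}.

(R2) For each $t_0>0$, the metrics whose flow exists on $[0,t_0]$ form an open set, on which the solution at time $t_0$ depends continuously on the initial metric. (See \cite{BGI}; one passes between the unnormalized and normalized flows by the usual rescaling.)

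(R3) A negatively curved Einstein metric $e$ has an open neighborhood such that the flow of any metric in it converges smoothly to a metric isometric to a multiple of $e$. (See \cite[p.~873]{Y} and \cite[p.~357]{Be}.)\\

We also use Dur\'an's description of a Milnor sphere. Let $\HH$ denote the quaternions. The group $S^3$ of unit quaternions acts on $\R^7={\rm Im}\,\HH\times\HH$ by $q\cdot(v,w)=(qv\bar q,qw\bar q)$. Define $b:S^6\to S^3$ by $b(v,w)=we^{\pi v}w^{-1}$ for $w\neq0$, and $b(v,0)=-1$. The following is proved in \cite{D} and \cite{DMR}; see also \cite[Section 2]{ADPR}.\\

(S) The map $b$ is smooth and $b(q\cdot x)=q\,b(x)\,q^{-1}$. The map $\sigma(x)=b(x)\cdot x$ is an orientation preserving diffeomorphism of $S^6$, and $\Sigma=D^7\cup_\sigma D^7$ generates the group of homotopy $7$-spheres.\\

The other results we need, such as Mostow rigidity and the signature theorem, are classical and are recalled where they are used.\\

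{\bf Theorem.} {\it Let $n>10$ and $\epsilon>0$. Then some closed hyperbolic $n$-manifold $N$ carries a Riemannian metric $h$ whose sectional curvatures lie in $[-1-\epsilon,-1+\epsilon]$ and whose Ricci flow does not converge smoothly.}\\

{\bf Proof.} We may take $\epsilon<1$. We will construct a closed hyperbolic $n$-manifold $(N,g)$, a smooth family of metrics $h_s$ on $N$, $0\leq s\leq1$, and a smooth involution $T$ of $N$, with these properties:\\

(1) $h_0=g$, and the sectional curvatures of each $h_s$ lie in $[-1-\epsilon,-1+\epsilon]$.

(2) $T$ is an isometry of $h_1$.

(3) One component $V'$ of the fixed set of $T$ is a closed $7$-manifold that admits no hyperbolic metric.\\

Let us first see that one of the $h_s$ then serves as $h$. Otherwise the flow of each $h_s$ converges to a negatively curved Einstein metric $e_s$. Fix $s$, and choose a time at which the flow of $h_s$ lies in the neighborhood of $e_s$ given by (R3). By (R2), the flow of $h_{s'}$ lies there at the same time, for all $s'$ near $s$. Thus the isometry class of $e_s$, up to scaling, is locally constant on $[0,1]$, hence constant. Since $e_0=g$, the metric $e_1$ has constant negative curvature. By (2) and (R1), $T$ is an isometry of $e_1$. So $V'$ is totally geodesic for $e_1$ and has constant negative curvature too, contrary to (3).\\

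The construction begins on spheres. For $m\geq11$, let $\tau$ be the involution $(x,y)\mapsto(x,-y)$ of $\R^m=\R^7\times\R^{m-7}$. Its fixed set in $S^{m-1}$ is $S^6$. Call a diffeomorphism of $S^{m-1}$ {\it admissible} if it preserves orientation, commutes with $\tau$, and restricts on $S^6$ to $\sigma^k$, for some integer $k$ not divisible by $7$.\\

{\bf Claim 1.} {\it For every $m\geq11$, some admissible diffeomorphism of $S^{m-1}$ is smoothly isotopic to the identity.}\\

The isotopy is not required to commute with $\tau$. The claim follows by induction from the next three statements.\\

(a) {\it $S^{10}$ has an admissible diffeomorphism.}

Let $S^3$ act on $S^{10}\subset\R^7\times\HH$ by $q\cdot(x,y)=(q\cdot x,qy)$. Then $-1$ acts as $\tau$. Pointwise multiplication of maps induces the group law of $\pi_6(S^3)\cong\Z/12$ (see \cite{To} for this group), so $x\mapsto b(x)^{12}$ is null-homotopic. Choose a smooth map $c:D^7\to S^3$ with $c=1$ near $0$ and $c(x)=b(x/|x|)^{12}$ for $|x|\geq1/2$. For $(x,y)\in S^{10}$ with $y\neq0$, put
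$$a(x,y)=u\;c(u^{-1}\cdot x)\;u^{-1},\qquad u=y/|y|.$$
By (S), this equals $b(x/|x|)^{12}$ when $|x|\geq1/2$. Hence $a$ extends to a smooth map $S^{10}\to S^3$, and the formula gives $a(q\cdot z)=q\,a(z)\,q^{-1}$. Define
$$F(z)=a(z)\cdot z.$$
Taking $q=a(z)^{\pm1}$, we get $a(a(z)^{\pm1}\cdot z)=a(z)$. Therefore $F$ is a diffeomorphism, with inverse $z\mapsto a(z)^{-1}\cdot z$. Taking $q=-1$, we get $a\circ\tau=a$, and so $F\tau=\tau F$. Since $F$ is the identity near $\{x=0\}$, it preserves orientation. Finally $b\circ\sigma=b$ by (S), so on $S^6$ we have $F(x)=b(x)^{12}\cdot x=\sigma^{12}(x)$.\\

(b) {\it If $S^{m-1}$ has an admissible diffeomorphism $F$, then it has one that is isotopic to the identity.}

Choose a small closed round disc $D\subset S^{m-1}$ with $D\cap\tau D=\emptyset$. Both $D$ and $\tau D$ then miss $S^6$. Any two orientation preserving embeddings of a closed $(m-1)$-disc in $S^{m-1}$ are ambient isotopic \cite[Chapter 8, Section 3]{Hi}. Applying this to the disc complementary to $D$, we isotope $F$ to a diffeomorphism $E$ supported in $D$. The maps $E$ and $\tau E\tau$ have disjoint supports, so they commute. Hence their product $E'=E\tau E\tau$ commutes with $\tau$. Also, $E'$ is the identity on $S^6$ and is isotopic to $F\tau F\tau=F^2$. Thus $F^2(E')^{-1}$ is isotopic to the identity. It is admissible, because the exponent $k$ has only been doubled.\\

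(c) {\it If $S^{m-1}$ has an admissible diffeomorphism $F$ isotopic to the identity, then $S^m$ has an admissible diffeomorphism.}

Write $[z,t]$ for the point $(\sqrt{1-t^2}\,z,\,t)$ of $S^m$, where $z\in S^{m-1}$ and $|t|\leq1$. Then $\tau[z,t]=[\tau z,-t]$. Take an isotopy $G_t$ with $G_t=F$ for $t$ near $0$ and $G_t=id$ for $t$ near $1$. Send $[z,t]$ to $[G_tz,\,t]$ if $t\geq0$, and to $[\tau G_{-t}\tau z,\,t]$ if $t\leq0$. Both formulas read $[Fz,t]$ near the equator, and the map is the identity near the poles. It is therefore an orientation preserving diffeomorphism. It commutes with $\tau$ by construction, and agrees with $F$ on $S^6$. Claim 1 is established.\\

From now on, fix a smooth isotopy $F_s$ of $S^{n-1}$, $0\leq s\leq1$, such that $F_0=id$ and $F_1$ is admissible, with exponent $k$. Fix also a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\gamma$ be the round metric of $S^{n-1}$, and put
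$$\gamma_{s,\mu}=(1-\chi(\mu))\,\gamma+\chi(\mu)\,F_s^*\gamma.$$
The next claim is a version of the curvature estimate of \cite{FJ}.\\

{\bf Claim 2.} {\it If $L$ is large enough then, for all $s\in[0,1]$, the metric
$$dr^2+\sinh^2(r)\,\gamma_{s,r/L}$$
has sectional curvatures in $[-1-\epsilon,-1+\epsilon]$ on $[L,2L]\times S^{n-1}$.}\\

Given a point $(r_0,z_0)$ of this set, take normal coordinates $\xi$ at $z_0$ for the metric $\gamma_{s,r_0/L}$. Let $\gamma_{ij}(\mu,\xi)$ be the coefficients of $\gamma_{s,\mu}$ in these coordinates, so that $\gamma_{ij}(r_0/L,0)=\delta_{ij}$. By compactness, the first and second derivatives of $\gamma_{ij}$ at $(r_0/L,0)$ are bounded independently of $s$, $r_0$, $z_0$ and $L$. In the coordinates $t=r-r_0$, $\eta=\sinh(r_0)\,\xi$, the metric becomes
$$dt^2+(\cosh t+\coth r_0\,\sinh t)^2\,\sum_{i,j}\gamma_{ij}\Big(\frac{r_0+t}{L},\frac{\eta}{\sinh r_0}\Big)\,d\eta_i\,d\eta_j.$$
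As $L\to\infty$, its $2$-jet at the origin tends to that of $dt^2+e^{2t}\sum d\eta_i^2$, uniformly in $s$, $r_0$ and $z_0$. The latter metric has curvature $-1$, and curvature depends continuously on the $2$-jet. This gives Claim 2, and we fix such an $L$.\\

{\bf Claim 3.} {\it There is a closed hyperbolic $n$-manifold $(N,g)$, of injectivity radius greater than $4L$, with an isometric involution that fixes a point $o$ and acts as $\tau$ on $T_oN\cong\R^n$. Moreover, the component $V$ of its fixed set that contains $o$ is orientable.}\\

Realize hyperbolic space $\cH^n$ as the sheet $x_0>0$ of the hyperboloid
$$-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2=-1.$$
The matrices over $\Z[\sqrt2]$ that preserve this quadratic form and this sheet form a discrete cocompact group $\Lambda$ of isometries of $\cH^n$ \cite{Bo}. Choose a compact set $K$ with $\Lambda K=\cH^n$. Only finitely many non-trivial elements of $\Lambda$ move some point of $K$ a distance at most $8L$. Choose an integer $\ell\geq3$ such that none of them is congruent to the identity modulo $\ell$, and let $\Gamma\subset\Lambda$ be the kernel of reduction modulo $\ell$. It has finite index. Since it is normal, its non-trivial elements move every point of $\cH^n$ more than $8L$. So $N=\cH^n/\Gamma$ is a closed manifold of injectivity radius greater than $4L$. The element of $\Lambda$ that changes the signs of $x_8,\dots,x_n$ normalizes $\Gamma$ and induces the required involution, with $o$ the image of the point on the $x_0$-axis.

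The component $V$ is a closed totally geodesic submanifold, covered by $\cH^7=\cH^n\cap\{x_8=\dots=x_n=0\}$. Suppose that $\alpha\in\Gamma$ takes one point of $\cH^7$ to another. The tangent spaces of $\cH^7$ at these two points project to the same tangent space of $V$, so $\alpha\cH^7=\cH^7$. Thus $\alpha$ is block diagonal. The determinant of its block in the variables $x_0,\dots,x_7$ is $\pm1$ and is congruent to $1$ modulo $\ell$; hence it is $1$. So $\alpha$ preserves the orientation of $\cH^7$, which therefore descends to $V$. Claim 3 follows.\\

We denote this involution of $N$ by $\tau$ as well. Let $r$ be the distance from $o$. In polar coordinates $(r,z)\in(0,4L)\times S^{n-1}$ we have $g=dr^2+\sinh^2(r)\,\gamma$ and $\tau(r,z)=(r,\tau z)$. Put
$$\Phi_s(r,z)=\big(r,\;F_{s(1-\chi(r/L-1))}(z)\big).$$
This is $(r,F_sz)$ for $r\leq2L$ and $(r,z)$ for $r\geq3L$. Extending by the identity, and fixing $o$, we get a homeomorphism $\Phi_s$ of $N$ that preserves $r$ and restricts to a diffeomorphism of $N-\{o\}$. Now define
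$$h_s=(1-\chi(r/L))\,g+\chi(r/L)\,\Phi_s^*g,\qquad T=\Phi_1^{-1}\,\tau\,\Phi_1.$$

The metric $h_s$ equals $g$ where $r\leq L$, so the family is smooth on all of $N$. It equals the hyperbolic metric $\Phi_s^*g$ where $r\geq2L$, and in between it is the metric of Claim 2. As $\Phi_0=id$, we have (1).

Because $F_1$ commutes with $\tau$, we have $T=\tau$ on the ball $r\leq2L$. In particular $T$ is smooth at $o$, and so everywhere. It preserves $r$ and $\Phi_1^*g$. It also preserves $g$ on the ball $r\leq2L$, outside of which $1-\chi(r/L)$ vanishes. This gives (2).

The component through $o$ of the fixed set of $T$ is $V'=\Phi_1^{-1}(V)$. It meets the ball $r\leq2L$ in the same $7$-disc as $V$ does. The map $\Phi_1$ carries $V'-\{o\}$ diffeomorphically onto $V-\{o\}$, and on the punctured disc it is $(r,x)\mapsto(r,\sigma^kx)$. In other words, $V'$ is obtained from $V$ by cutting out a disc and gluing it back by $\sigma^k$. Orient $V$ and $V'$ so that $\Phi_1:V'\to V$ has degree one. Then, for one of the two orientations of $\Sigma$, there is an orientation preserving diffeomorphism
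$$V'\cong V\,\#\,k\Sigma.$$
Only (3) remains to be checked.\\

{\bf Claim 4.} {\it $V'$ admits no hyperbolic metric.}\\

We use Milnor's invariant \cite{Mi}, with rational coefficients. Let $P$ be a closed oriented $7$-manifold whose Pontryagin class $p_1(P)$ vanishes in $H^4(P;\Q)$. Every closed oriented $7$-manifold bounds \cite{Th}, so $P=\partial X$ with $X$ compact and oriented. Lift $p_1(X)$ to a class $\omega\in H^4(X,P;\Q)$ and set
$$\lambda(P)=2\,\omega^2[X,P]-\sign(X)\ \in\ \Q/7\Z.$$
Two lifts differ by a class that vanishes in $H^4(X;\Q)$. Such a class has zero product with all of $H^4(X,P;\Q)$, so the choice of $\omega$ does not matter.

To see that the choice of $X$ does not matter either, let $P=\partial X'$ and form the closed manifold $Z=X\cup_P(-X')$. The class $p_1(Z)$ lifts to a class $(\omega,\omega')$ in $H^4(Z,P;\Q)=H^4(X,P;\Q)\oplus H^4(X',P;\Q)$, whose components lift $p_1(X)$ and $p_1(X')$. Hence $p_1^2[Z]=\omega^2[X,P]-\omega'^2[X',P]$. Also $\sign(Z)=\sign(X)-\sign(X')$, by Novikov additivity \cite[Section 7]{AS}. By the signature theorem, $45\sign(Z)=7p_2[Z]-p_1^2[Z]$. The two values of $\lambda(P)$ therefore differ by
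$$2p_1^2[Z]-\sign(Z)=14\,p_2[Z]-91\sign(Z)\ \in\ 7\Z.$$

So $\lambda$ is invariant under orientation preserving diffeomorphisms. Taking boundary connected sums shows that it is additive under connected sum. On homotopy spheres it has values in $\Z/7\Z$, and Milnor \cite{Mi} exhibited a homotopy sphere on which it is not zero. By (S), then, $\lambda(\Sigma)$ is a non-zero element of $\Z/7\Z$. The Pontryagin forms of a metric of constant curvature vanish, so $\lambda(V)$ is defined. Since $7$ does not divide $k$,
$$\lambda(V')=\lambda(V)+k\,\lambda(\Sigma)\neq\lambda(V).$$

On the other hand, by Mostow's theorem \cite{Mo}, a homotopy equivalence between closed hyperbolic manifolds of dimension at least $3$ is homotopic to an isometry. If $V'$ were hyperbolic, the degree one homeomorphism $\Phi_1:V'\to V$ would thus be homotopic to an orientation preserving diffeomorphism, and we would have $\lambda(V')=\lambda(V)$. This contradiction completes the proof of Claim 4, and with it the proof of the theorem.\\
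\vspace{.2in}

{\bf Remark 1.} In \cite{FO2} the hypothesis $n>10$ comes from Igusa's stable range. Here it comes from step (a), where $11$ is the dimension of $\R^7\times\HH$. The exponent we obtain is $k=12\cdot2^{n-10}$.\\

{\bf Remark 2.} Group actions on spheres with exotic fixed sets are classical; see \cite{Br}. The observation in step (a), that an equivariant map $a$ yields a diffeomorphism $z\mapsto a(z)\cdot z$, is Theorem 2.1 of \cite{DR}. That paper also exploits the fact that $b^{12}$ is null-homotopic while $\sigma^{12}$ is exotic. For stably parallelizable $V$, Claim 4 is contained in \cite{FJ}; the use of Milnor's invariant removes that hypothesis and avoids topological rigidity.

\end{document}
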